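\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{Lk}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\rH}{\overline{H}}

\title{The homotopy type of an Artin group at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the end of a one-ended, non-spherical Artin group is
pro-homotopy equivalent to a shrinking wedge of suspended links of its
nerve. This determines the proper homotopy type of the group, and with it
the cohomology with group ring coefficients, the cup products at infinity
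and the homotopy pro-groups at infinity.
\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite and non-empty, and let
$m_{st}$ be the order of $st$. Its \emph{Artin group} is
\[
A=\langle\, S\mid \underbrace{sts\cdots}_{m_{st}}=
\underbrace{tst\cdots}_{m_{st}}\ \text{ whenever } m_{st}<\infty\,\rangle ,
\]
and its \emph{nerve} $L$ is the simplicial complex of subsets of $S$ that
generate finite subgroups of $W$. Let $X$ be the universal cover of the
Salvetti complex of $A$. For right angled $A$, Jensen and Meier \cite{JM}
expressed $H^*(A,\Z A)=H^*_c(X)$ in terms of the links in $L$. Davis and
Okun \cite{DO} extended their formula to all Artin groups, but only for the
graded group associated to a filtration of $H^*_c(X)$, and they asked
whether the two agree as abelian groups. Up to a shift in degree,
$H^*(A,\Z A)$ is the reduced cohomology of the end of $X$. In this paper we
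identify the end itself.

\begin{defn}
Let $\si(L)$ be the set of simplices of $L$, the empty one included, and
let $|\sigma|$ be the dimension of $\sigma$. We use the conventions
$|\emptyset|=-1$, $\lk(\emptyset)=L$, $S^{-1}=\emptyset$ and
$\rH^{-1}(\emptyset)=\Z$. If $L$ is connected and is not a point, then each
join $S^{|\sigma|}*\lk(\sigma)$ is connected, and we put
\[
Y_L=\bigvee_{\sigma\in\si(L)}S^{|\sigma|}*\lk(\sigma).
\]
The summand for $\sigma=\emptyset$ is $L$, and the others are suspensions.
\end{defn}

\begin{main}
Let $A$ be an Artin group whose nerve $L$ is not a simplex.
\begin{enumerate}
\item If $L$ is connected, then the end of $X$ is pro-homotopy equivalent
to the tower
\[
Y_L\longleftarrow Y_L\vee Y_L\longleftarrow Y_L\vee Y_L\vee Y_L
\longleftarrow\cdots
\]
in which each map collapses the last summand.
\item Whether or not $L$ is connected, there is an isomorphism of abelian
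groups
\[
H^*(A,\Z A)\cong\bigoplus_{\sigma\in\si(L)}\ \bigoplus_{i=1}^\infty
\rH^{*-|\sigma|-2}(\lk(\sigma)).
\]
\end{enumerate}
\end{main}

If $L$ is a simplex then $A$ has spherical type, and its end is a tower of
wedges of spheres (Lemma~\ref{lem:spherical}). If $L$ is disconnected then
$A$ is the free product of the Artin groups of its components. Part (2)
answers the question of Davis and Okun for Artin groups, which is case (1a)
of the Question in \cite{DO}. Part (1) appears to be new even for right
angled groups.

\begin{exmp}
If $L$ is a closed connected PL $n$-manifold, $n\ge1$, then $Y_L$ is the
wedge of $L$ with some $n$-spheres. Consider the right angled Artin groups
defined by flag PL triangulations of $\C P^2$ and of $S^2\times S^2$. Both
are simply connected at infinity. For both, $H^*(A,\Z A)$ is free abelian of
countably infinite rank in degrees $3$ and $5$ and is zero otherwise.
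However, the end of the first group carries a degree two class whose square
is non-zero mod $2$, and the end of the second does not. So the groups are
not quasi-isometric.
\end{exmp}

The argument in \cite{JM} passes to a commensurable Coxeter group, a step
that is special to the right angled case. We follow Brown--Meier \cite{BnM}
and Davis--Okun in decomposing $X$ over the cosets of spherical subgroups,
and we split the resulting homotopy colimits as wedges. The splitting is
modelled on the wedge lemmas of Ziegler--\v{Z}ivaljevi\'c \cite{ZZ} and
Bj\"orner--Wachs--Welker \cite{BWW}. The null-homotopy hypotheses of those
lemmas are not available here, and we use in their place an ordering of the
cosets in which all earlier links are contractible.

For groups of FC type, which include the right angled ones, we obtain this
ordering from the CAT(0) geometry of \cite{CD}. For the remaining Artin
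groups we quote it from OpenAI's recent preprint on the $K(\pi,1)$
conjecture \cite{OA}, where it is the means of proof. This is our only use
of \cite{OA}. Part (2), with $H^*_c(X)$ on the left, does not need the
ordering at all.

At the end of the last section we deduce that the proper homotopy type of
$X$ depends only on the topological space $L$, extend results of Brady and
Meier \cite{BM} to all one-ended non-spherical Artin groups, and compute the
cohomology ring at infinity.

\section{Background and Definitions}

Spaces are CW complexes, and \emph{equivalence} means homotopy equivalence.
When a construction produces maps that are not cellular, we pass to
realizations of singular complexes. The cone on $\emptyset$ is a point, and
$Z*\emptyset=Z$.

Let $N_0\supset N_1\supset\cdots$ be cofinite subcomplexes, with empty
intersection, of a locally finite complex $Z$. The \emph{end} of $Z$ is the
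tower $\{N_k\}$, taken up to pro-homotopy equivalence. Two towers are
pro-homotopy equivalent when they have subsequences that fit into a homotopy
commutative ladder. One has $H^*_c(Z)=\varinjlim H^*(Z,N_k)$. If $Z$ is the
universal cover of a finite $K(G,1)$, then $H^*_c(Z)=H^*(G,\Z G)$, and the
proper homotopy type of $Z$ is a quasi-isometry invariant of $G$. See
\cite{Ge} for these facts.

\begin{defn}
For $\sigma\in\si(L)$ let $A_\sigma$ be the subgroup generated by $\sigma$.
Let $P$ be the poset of all cosets $p=gA_\sigma$, ordered by inclusion. We
call $\sigma$ the \emph{type} of $p$ and write $|p|=|\sigma|$. The order
complex of a subposet $Q$ is denoted $|Q|$. Note that $P_{>p}$ is finite and
that $|P_{>p}|$ is the barycentric subdivision of $\lk(\sigma)$.

The complex $X$ has one cell $(g,\tau)$ of dimension $|\tau|+1$ for each
$g\in A$ and $\tau\in\si(L)$. Let $X_p$ be the subcomplex formed by the
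cells with $gA_\tau\le p$. By van der Lek \cite{vdL} it is a copy of the
universal cover of the Salvetti complex of $A_\sigma$, and by Deligne
\cite{De} it is contractible.
\end{defn}

If $s\notin\sigma$ then $A_\sigma\cap\langle s\rangle=1$ \cite{vdL}. Hence,
unless $L$ is a simplex, there are infinitely many cosets of each type.

\begin{defn}
Given a well-ordering of $P$, the \emph{earlier link} of $r\in P$ is the
order complex of the set of elements that are comparable with $r$ in the
poset and precede $r$ in the well-ordering. The well-ordering is
\emph{contracting} if every element but the first has contractible earlier
link.
\end{defn}

\begin{thm}[OpenAI \cite{OA}]\label{thm:order}
For every Artin group, $P$ has a contracting order.
\end{thm}

The well-ordering constructed in \cite{OA} has all earlier links empty or
contractible (see \S1.2 there), and since $|P|$ is connected only the first
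can be empty. It follows that $|P|$ is contractible. As $X\simeq|P|$, so is
$X$, and $H^*(A,\Z A)=H^*_c(X)$. When $A$ has FC type, that is, when $L$ is
a flag complex, there is a short argument.

\begin{proof}[Proof for FC type]
The intervals of $P$ are the cubes of a CAT(0) cubical structure on $|P|$
\cite[Theorem 4.3.5]{CD}. Order the vertices by their edge distance $\rho$
from a base vertex, breaking ties by any well-ordering. Let $r$ be a vertex
other than the base vertex. The edges at $r$ along which $\rho$ decreases
form a non-empty set $\delta$ that spans a cube. If a set $\tau$ of edges at
$r$ spans a cube, then at the opposite corner $\rho$ takes the value
$\rho(r)+\#(\tau\setminus\delta)-\#(\tau\cap\delta)$.

The elements of $P_{>r}$ are the opposite corners for the non-empty sets
$\tau$ of upward edges that span cubes. Let $\delta_+$ be the set of upward
edges in $\delta$. Every $\tau$ whose corner precedes $r$ meets $\delta_+$,
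and the corner of every non-empty subset of $\delta_+$ precedes $r$. So
$\tau\mapsto\tau\cap\delta_+$ shows that the earlier part of $P_{>r}$ is
contractible if $\delta_+\neq\emptyset$. The same holds for $P_{<r}$ and the
downward edges. The earlier link is the join of these two parts, and at
least one of them is contractible.
\end{proof}

We next describe the ends of the $X_p$. For $d\ge1$ a \emph{$d$-bouquet} is
a finite wedge of $d$-spheres, possibly a point. For $d=-1,0$ it is either
$S^d$ or a point. A \emph{collapse} is a map of bouquets that sends some of
the spheres to the base point and is the identity on the others. For
$d\le0$ this means the identity or the map from $S^d$ to a point. We use the
same words for spaces and maps that are equivalent to these. The following
lemma repackages results of Squier and Bestvina.

\begin{lem}\label{lem:spherical}
The end of $X_p$ is pro-homotopy equivalent to a tower of non-contractible
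$|p|$-bouquets and collapses.
\end{lem}

\begin{proof}
Let $p$ have type $\sigma$ and put $d=|p|$. If $d\le0$ then $X_p$ is a point
or a line, with end $S^d$. Let $d\ge1$. The pure Artin group of $A_\sigma$
is the fundamental group of an aspherical central hyperplane complement,
which splits as $\C^*\times M$. So $X_p$ is properly homotopy equivalent to
$\R\times X'$, where $X'$ is the universal cover of a finite complex
equivalent to $M$.

If $d=1$ we may take $X'$ to be an infinite tree without leaves. The end of
$\R\times X'$ is then the suspension of a tower of surjections between
finite sets with at least two elements. Sliding edges turns these maps into
collapses of circles.

Let $d\ge2$. The group $H^*_c(X_p)$ is free abelian, non-zero, and
concentrated in degree $d+1$ \cite{Sq,Be}. Hence $X'$ is one-ended, and so
$\R\times X'$ is simply connected at infinity. Let $\{N_k\}$ be the end of
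$X_p$. Let $T_i$ be a wedge of spheres $S^d$ indexed by the first $i$
elements of a basis of $H^{d+1}_c(X_p)$, or by the whole basis if it has
fewer than $i$ elements. The sequences $C^*(X_p,N_k)$ and
$\rH^{*-1}(T_i)$ consist of finite free complexes, and their direct limits
are chain homotopy equivalent. A map or homotopy from a finite complex into
a direct limit factors through a term, so the two sequences fit into a
homotopy commutative ladder. Dualizing, $\{\rH_*(N_k)\}$ is pro-isomorphic
to $\{\rH_*(T_i)\}$.

By the pro-Hurewicz theorem, $\{\pi_d(N_k)\}$ is pro-isomorphic to
$\{H_d(T_i)\}$. Pointed homotopy classes $T_i\to N_k$ correspond to
homomorphisms $H_d(T_i)\to\pi_d(N_k)$, so this isomorphism is induced by a
morphism $\{T_i\}\to\{N_k\}$. Both towers are pro-simply connected and of
bounded dimension. The morphism is therefore an equivalence by the
homological Whitehead theorem of pro-homotopy theory \cite[Chapter II]{MS}.
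\end{proof}

A \emph{diagram} $D$ is a functor $p\mapsto D_p$ from $P$ to spaces. For
$Q\subset P$ its homotopy colimit over $Q$ is
\[
h(Q;D)=\Big(\coprod_{q_0<\cdots<q_k\text{ in }Q}D_{q_0}\times\Delta^k\Big)
\Big/\sim .
\]
It has a natural projection to $|Q|$. The functor $h(Q;-)$ preserves
objectwise equivalences and homotopy pushouts, and $h(Q;D)\simeq D_r$ if $r$
is the greatest element of $Q$.

Exhaust $A$ by finite sets $\emptyset=F_0\subset F_1\subset\cdots$. Let
$N_k$ be the union of the closed cells of $X$ with no vertex in $F_k$, and
put $N_{k,p}=N_k\cap X_p$. The map $h(P;N_{k,\bullet})\to N_k$ is an
equivalence, because its fibre over a point of the open cell $(g,\tau)$ is
the cone $|P_{\ge gA_\tau}|$. The spaces $N_{k,p}$ need not be bouquets, so
we replace them.

Call $D$ \emph{good} if every $D_p$ is a $|p|$-bouquet and all but finitely
many are contractible.

\begin{lem}\label{lem:tower}
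There is a tower $D^0\leftarrow D^1\leftarrow\cdots$ of good diagrams with
the following properties.
\begin{enumerate}
\item For each $p$, the space $D^0_p$ is contractible, and $D^i_p$ is
non-contractible for large $i$.
\item For each $i$ there is a $d$ such that $D^{i+1}_p\to D^i_p$ is a
collapse when $|p|=d$ and is the identity otherwise.
\item The towers $\{h(P;D^i)\}$ and $\{h(P;N_{k,\bullet})\}$ have
subsequences that fit into a commutative ladder of maps over $|P|$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $p$ fix a ladder between $\{N_{k,p}\}$ and the tower of
Lemma~\ref{lem:spherical}. Given $k$, only finitely many cosets meet $F_k$.
So there is an $l>k$ such that, for each of these cosets, the inclusion
$N_{l,p}\subset N_{k,p}$ factors up to homotopy through a bouquet of the
ladder. Replacing the bouquet by a mapping cylinder $B^k_p$ makes the
factorization strict. If $p$ misses $F_k$, put $B^k_p=X_p=N_{k,p}$. After
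passing to a subsequence of the $F_k$, we have factorizations
\[
N_{k+1,p}\longrightarrow B^k_p\longrightarrow N_{k,p}
\]
of the inclusions, for all $k$ and $p$, such that the composites
$B^{k+1}_p\to B^k_p$ are collapses.

These maps are not natural in $p$, and we correct this by staggering the
levels. Put $n=\dim L+2$ and $\ell(j,p)=jn+\dim L-|p|$, so that
$jn\le\ell(j,p)<(j+1)n$. Define $C^j_p=B_p^{\ell(j,p)}$. If $p<q$ then
$\ell(j,p)\ge\ell(j,q)+1$, and we let $C^j_p\to C^j_q$ be the composite
\[
B_p^{\ell(j,p)}\longrightarrow N_{\ell(j,p),p}\subset N_{\ell(j,q)+1,q}
\longrightarrow B_q^{\ell(j,q)} .
\]
Because the factorizations are strict, $C^j$ is a diagram, and there are
maps of diagrams $N_{(j+1)n,\bullet}\to C^j\to N_{jn,\bullet}$ whose
composite is the inclusion. The $C^j$ are good, and the resulting maps
$C^{j+1}\to C^j$ are objectwise collapses.

Put $C^{-1}_p=X_p$. Between $C^{j+1}$ and $C^j$ insert, for each $d$, the
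diagram that agrees with $C^j$ where $|p|\ge d$ and with $C^{j+1}$ where
$|p|<d$. This gives the required tower.
\end{proof}

\begin{defn}
A \emph{nullification} of a diagram $D$ at $p$ is a diagram $E^p$, with a
map $E^p\to D$, such that $E^p_p\to D_p$ is the identity, $E^p_q$ is
contractible for $q>p$, and $E^p_q$ is empty for all other $q$.
\end{defn}

If $p$ has type $\sigma$, then $h(P;E^p)$ is the homotopy pushout of
$D_p\leftarrow D_p\times|P_{>p}|\to h(P_{>p};E^p)$, and the last space is
equivalent to $|P_{>p}|$. Thus, naturally in $D_p$,
\begin{equation}\label{eq:join}
h(P;E^p)\simeq D_p*\lk(\sigma).
\end{equation}

\begin{lem}\label{lem:null}
A good diagram has a nullification at every $p$.
\end{lem}

\begin{proof}
If $D_p$ is contractible, put $E^p_q=D_p$ for all $q\ge p$. Otherwise choose
an equivalence $K_p\to D_p$ with $\dim K_p=|p|$. For $q>p$ we construct
inductively complexes $K_q$ of dimension at most $|q|$, with compatible
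maps to $D_q$. The colimit of the $K_r$ with $p\le r<q$ has dimension at
most $|q|-1$, and $D_q$ is $(|q|-1)$-connected. So the map from this colimit
to $D_q$ extends over its cone, which we take to be $K_q$. Now put
$E^p_q=D_p\cup_{K_p}K_q$.
\end{proof}

\begin{lem}\label{lem:pushout}
Suppose $D$ has a nullification $E^p$ at every $p$. For any $Q\subset P$,
the following square is a homotopy pushout.
\[
\begin{CD}
\coprod_{p\in Q}h(Q;E^p) @>>> h(Q;D)\\
@VVV @VVV\\
\coprod_{p\in Q}|Q_{\ge p}| @>>> |Q|
\end{CD}
\]
In particular, coning off each $h(Q;E^p)$ in $h(Q;D)$ gives a space
equivalent to $|Q|$.
\end{lem}

\begin{proof}
The square is the homotopy colimit, over $q\in Q$, of squares with top row
$\coprod_{p\in Q,\,p\le q}E^p_q\to D_q$ and bottom row
$\coprod_{p\in Q,\,p\le q}\mathrm{pt}\to\mathrm{pt}$. Each of these is a
homotopy pushout, since $E^q_q=D_q$ and the other $E^p_q$ are contractible.
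The last assertion holds because $|Q_{\ge p}|$ is a cone.
\end{proof}

\section{Proof of the Main Theorem}

Lemma~\ref{lem:pushout} is enough to compute cohomology. To determine
homotopy types we need the following sharper statement, in which the
contracting order is used.

\begin{lem}\label{lem:key}
Suppose that $P$ has a contracting order and that $D$ has a nullification
$E^p$ at every $p$. Put $Y_p=h(P;E^p)$. Then the natural map
$\coprod_pY_p\to h(P;D)$ extends to an equivalence $G\to h(P;D)$, where $G$
is obtained from $\coprod_pY_p$ by attaching, for each $p$ but the first,
one arc from $Y_p$ to an earlier $Y_q$. If the $Y_p$ are connected, it
follows that $h(P;D)\simeq\bigvee_pY_p$.
\end{lem}

\begin{proof}
We prove the same statement for each non-empty initial segment $Q$ of the
well-ordering, with the spaces $h(Q;E^p)$, $p\in Q$, in place of the $Y_p$.
The complexes $G_Q$ will increase with $Q$, and the maps $G_Q\to h(Q;D)$
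will extend one another. For the first element $r$ we have
$G_{\{r\}}=D_r$, and at limit stages we take unions.

Suppose $G_Q$ has been constructed, and let $Q'=Q\cup\{r\}$ be the next
segment. Put $\Lambda_-=Q\cap P_{<r}$ and $\Lambda_+=Q\cap P_{>r}$. The
earlier link $|\Lambda_-|*|\Lambda_+|$ is contractible. Let $V$ be the
pushout of
\[
h(Q;D)\longleftarrow\coprod_{p\in Q}h(Q;E^p)\longrightarrow
\coprod_{p\in Q}h(Q';E^p).
\]
The right hand map is a cofibration. By induction, then, $V$ is equivalent
to $G_Q$ with each $h(Q;E^p)$ enlarged to $h(Q';E^p)$. We must show that
$h(Q';D)$ is equivalent to $V$ and $h(Q';E^r)$ joined by an arc.

Put $M_0=h(\Lambda_-;D)$ and $M=h(\Lambda_-\cup\{r\};D)$, and let $C$ be the
cone on $|\Lambda_+|$. The natural retraction $M\to D_r$ is an equivalence.
For a space $Z$ with a map to $D_r$, there are maps
\[
Z\times|\Lambda_+|\longrightarrow D_r\times|\Lambda_+|\longrightarrow
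h(\Lambda_+;E^r)\longrightarrow h(\Lambda_+;D)\subset h(Q;D).
\]
Using them, define
\[
J(Z)=h(\Lambda_+;E^r)\cup_{Z\times|\Lambda_+|}(Z\times C)
\ \simeq\ Z*|\Lambda_+| .
\]
If $Z$ contains $M_0$, and its map to $D_r$ extends that of $M_0$, define
also
\[
U(Z)=h(Q;D)\cup_{(M_0\times C)\,\cup\,(Z\times|\Lambda_+|)}(Z\times C).
\]
Here $M_0\times C$ maps onto $h(\Lambda_-\cup\Lambda_+;D)$, or onto the part
of it that lies over the closed simplices meeting $\Lambda_-$, by join
coordinates. Both constructions preserve equivalences, and there is a
natural map $J(Z)\to U(Z)$.

Every chain of $Q'$ through $r$ is a chain of $\Lambda_-\cup\{r\}$ followed
by a chain of $\Lambda_+$. Therefore
\[
h(Q';D)=U(M)\qquad\text{and}\qquad h(Q';E^r)=J(D_r).
\]
The same description of chains applies to $E^p$ for $p\in\Lambda_-$, while
$h(Q';E^p)=h(Q;E^p)$ for the other $p\in Q$. It follows that $V=U(B)$, where
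$B$ is the pushout of
\[
M_0\longleftarrow\coprod_{p\in\Lambda_-}h(\Lambda_-;E^p)\longrightarrow
\coprod_{p\in\Lambda_-}h(\Lambda_-\cup\{r\};E^p).
\]
Each space on the right is equivalent to $E^p_r$ and so is contractible. By
Lemma~\ref{lem:pushout}, $B\simeq|\Lambda_-|$. Consequently
\[
J(B)\simeq|\Lambda_-|*|\Lambda_+|\quad\text{is contractible.}
\]

The natural map $B\to M$ gives a square
\[
\begin{CD}
J(B) @>>> J(M)\\
@VVV @VVV\\
U(B) @>>> U(M).
\end{CD}
\]
This is a homotopy pushout. Indeed, if $M$ is replaced by the mapping
cylinder $M'$ of $B\to M$, then both rows attach $M'\times C$ along
$(B\times C)\cup(M'\times|\Lambda_+|)$. Since $J(B)$ is contractible,
$U(M)$ is equivalent to $U(B)$ and $J(M)$ joined by an arc. Finally,
$J(D_r)\to J(M)$ is an equivalence, and its composite with $J(M)\to U(M)$ is
the natural map $h(Q';E^r)\to h(Q';D)$. We may therefore move one end of the
arc into $h(Q';E^r)$ and the other into some $h(Q';E^p)$ with $p\in Q$. This
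defines $G_{Q'}$ and completes the induction.
\end{proof}

\begin{exmp}
Lemmas~\ref{lem:pushout} and \ref{lem:key} apply to any poset in which the
sets $P_{>p}$ are finite. In the second of them it is not enough to assume
that $|P|$ is contractible. Let $K$ be a finite acyclic complex that is not
simply connected, and adjoin to its poset of non-empty faces two new
elements $a$ and $b$, each lying below all the faces. The order complex is
the suspension of $K$, which is contractible. Let $D_a$ be empty and let
every other $D_p$ be a point. Then $h(P;D)$ is a cone, but $Y_a\simeq K$.
\end{exmp}

We now assemble the pieces.

\begin{thm}\label{thm:main}
Suppose $L$ is not a simplex. If $L$ is connected, the end of $X$ is
pro-homotopy equivalent to the tower $\{\bigvee_{i=1}^jY_L\}_{j\ge1}$ with
the collapsing maps. In all cases
\[
H^*(A,\Z A)=H^*_c(X)\cong\bigoplus_{\sigma\in\si(L)}\ \bigoplus_{i=1}^\infty
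\rH^{*-|\sigma|-2}(\lk(\sigma)).
\]
\end{thm}

\begin{proof}
Take the tower of Lemma~\ref{lem:tower} and put $U_i=h(P;D^i)$. Then
$\{U_i\}$ represents the end of $X$, and
$H^*_c(X)=\varinjlim H^*(|P|,U_i)$, where the pairs are formed with mapping
cylinders.

Fix $i$, write $D'\to D$ for $D^{i+1}\to D^i$, and let $d$ be the dimension
in which this map is not the identity. Using Lemma~\ref{lem:null}, we choose
compatible nullifications $E'^p$ of $D'$ and $E^p$ of $D$. If $|p|\ne d$,
choose $E'^p$ and let $E^p$ be the same diagram, mapped to $D$ through $D'$.
If $|p|=d$, choose $E^p$ and obtain $E'^p$ by replacing $E^p_p=D_p$ with
$D'_p$. This is a nullification of $D'$ because $D'_q=D_q$ for $q>p$. The
square of diagrams
\[
\begin{CD}
\coprod_pE'^p @>>> D'\\
@VVV @VVV\\
\coprod_pE^p @>>> D
\end{CD}
\]
is an objectwise homotopy pushout. At $q$ with $|q|\neq d$ both vertical
maps are identities, and at $q$ with $|q|=d$ the left map changes only the
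summand $D'_q$. So $U_i$ is the homotopy pushout of
\begin{equation}\label{eq:step}
U_{i+1}\longleftarrow\coprod_pY'_p\longrightarrow\coprod_pY_p ,
\end{equation}
where $Y'_p=h(P;E'^p)$ and $Y_p=h(P;E^p)$.

By \eqref{eq:join}, $Y'_p\to Y_p$ is the join of the collapse $D'_p\to D_p$
with $\lk(\sigma)$, where $\sigma$ is the type of $p$. Up to equivalence it
collapses one wedge summand $S^{|\sigma|}*\lk(\sigma)$ for each sphere
collapsed in $D'_p$. Only finitely many spheres are collapsed at each step.
Over the whole tower, each coset $p$ contributes at least one sphere and at
most countably many, by Lemma~\ref{lem:tower}(1). There are countably
infinitely many cosets of each type. Hence, for each $\sigma$, the number of
spheres of type $\sigma$ collapsed in the whole tower is countably infinite.

We first compute cohomology. Lemma~\ref{lem:pushout} gives
\[
H^*(|P|,U_i)\cong\bigoplus_p\rH^{*-1}(Y_p),
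\]
with only finitely many non-zero summands, and similarly for $U_{i+1}$.
Since the nullifications are compatible, the map
$H^*(|P|,U_i)\to H^*(|P|,U_{i+1})$ is the sum of the maps induced by
$Y'_p\to Y_p$. It is therefore a split injection, and its cokernel has one
copy of
\[
\rH^{*-1}\big(S^{|\sigma|}*\lk(\sigma)\big)=\rH^{*-|\sigma|-2}(\lk(\sigma))
\]
for each collapsed sphere of type $\sigma$. As $H^*(|P|,U_0)=0$, the direct
limit is the sum of these cokernels. This is the stated formula for
$H^*_c(X)$.

Now suppose $L$ is connected. It has no isolated vertex, so all $Y_p$ and
$Y'_p$ are connected. By Theorem~\ref{thm:order} and Lemma~\ref{lem:key},
$U_{i+1}$ is equivalent, as a space under $\coprod Y'_p$, to a tree of the
spaces $Y'_p$ joined by arcs. By \eqref{eq:step}, $U_i$ is obtained from
this tree by replacing each $Y'_p$ with $Y_p$. Thus there is an equivalence
$U_{i+1}\simeq U_i\vee Z_i$ under which the bonding map collapses $Z_i$.
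Here $Z_i$ is a finite wedge with one summand $S^{|\sigma|}*\lk(\sigma)$ for
each sphere of type $\sigma$ collapsed at this step.

Since $U_0\simeq|P|$ is contractible, $\{U_i\}$ is equivalent to the tower
$\{Z_0\vee\cdots\vee Z_{i-1}\}$. This tower and $\{\bigvee_{i=1}^jY_L\}$ are
both cofinal in the inverse system of finite subwedges of a wedge of
countably infinitely many copies of each $S^{|\sigma|}*\lk(\sigma)$. They
are therefore pro-homotopy equivalent.
\end{proof}

For the rest of the paper, $L$ is connected and is not a simplex. A locally
finite complex is \emph{inward tame} if each cofinite subcomplex can be
homotoped, within itself, into a compact set. Two contractible inward tame
complexes are properly homotopy equivalent if and only if their ends are
pro-homotopy equivalent. This goes back to Chapman--Siebenmann and
Edwards--Hastings; see \cite[Theorem 7.14 and Corollary 7.15]{Gu}.

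\begin{cor}\label{cor:proper}
The complex $X$ is properly homotopy equivalent to the mapping telescope of
$\mathrm{pt}\leftarrow Y_L\leftarrow Y_L\vee Y_L\leftarrow\cdots$. Its proper
homotopy type depends only on the homeomorphism type of $L$. In particular,
$A$ has the same proper homotopy type as the right angled Artin group
defined by the barycentric subdivision of $L$.
\end{cor}

\begin{proof}
The telescope is contractible and inward tame. By Theorem~\ref{thm:main},
for each $k$ some inclusion $N_l\subset N_k$ factors up to homotopy through
a finite complex. Since $N_l$ is cofinite, the homotopy extension property
shows that $X$ is inward tame. This proves the first claim.

If $x$ is an interior point of $\sigma\neq\emptyset$, then
$S^{|\sigma|}*\lk(\sigma)$ is the suspension of the link
$\partial\sigma*\lk(\sigma)$ of $x$ in the polyhedron $L$. The homotopy type
of this link is a topological invariant of $(L,x)$. Every summand is
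repeated infinitely often, so the tower depends only on the set of homotopy
types of the summands.
\end{proof}

Mihalik \cite{Mi} proved that all Artin groups have semistable fundamental
group at infinity, and Brown and Meier \cite{BnM} gave sufficient conditions
for higher connectivity at infinity. In the right angled case Brady and
Meier \cite{BM} proved semistability in all dimensions and found the exact
connectivity. We can now remove the right angled hypothesis, and also
identify the pro-groups.

\begin{cor}\label{cor:pi}
The $n$th homotopy pro-group of $A$ at infinity is
$\{\pi_n(\bigvee_{i=1}^jY_L)\}_j$, and it is semistable for every $n$.
Moreover:
\begin{enumerate}
\item $A$ is $n$-connected at infinity if and only if
$S^{|\sigma|}*\lk(\sigma)$ is $n$-connected for every $\sigma\in\si(L)$.
\item The fundamental pro-group at infinity is the tower of projections
\[
H\longleftarrow H*H\longleftarrow H*H*H\longleftarrow\cdots,
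\qquad H=\pi_1(L)*F .
\]
Here $F$ is free of rank $e+\sum_{v\in S}(c_v-1)$, where $e$ is the number
of edges of $L$ that lie in no triangle and $c_v$ is the number of
components of $\lk(v)$.
\item $A$ is simply connected at infinity if and only if $L$ is simply
connected and has no cut vertex.
\end{enumerate}
\end{cor}

\begin{proof}
Use the telescope of Corollary~\ref{cor:proper}, with base ray through the
wedge points. The bonding maps are retractions. This gives semistability,
and shows that a pro-group is trivial only if all its terms are, which
proves (1). For (2), note that $S^0*\lk(v)$ has free fundamental group of
rank $c_v-1$, that an edge with empty link contributes a circle, and that
all other summands with $\sigma\ne\emptyset$ are simply connected. For (3),
an edge with empty link has an endpoint with disconnected link, since $L$ is
not a single edge. In a simply connected complex, the vertices with
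disconnected link are exactly the cut vertices.
\end{proof}

For a commutative ring $R$, the group $H^{*+1}(A,RA)$ is the reduced
cohomology $\varinjlim\rH^*(N_k;R)$ of the end, and so it carries a cup
product. The additive formulas of \cite{JM} and \cite{DO} do not record this
product.

\begin{cor}\label{cor:ring}
The reduced cohomology ring of the end of $X$ is
\[
\bigoplus_{i=1}^\infty\Big[\,\rH^*(L;R)\ \oplus
\bigoplus_{\sigma\neq\emptyset}\rH^{*-|\sigma|-1}(\lk(\sigma);R)\Big].
\]
Each copy of $\rH^*(L;R)$ has the cup product of $L$, and all other products
of summands are zero.
\end{cor}

\begin{proof}
The reduced cohomology ring of a finite wedge is the direct sum of the rings
of its summands, and the collapsing maps induce the inclusions of these
sums. Products vanish in a suspension.
\end{proof}

Infinite wedges have appeared before as quasi-isometry invariants of right
angled Artin groups, in work of Abbott, Genevois and Mart\'inez-Pedroza
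\cite{AGM}. Theirs arise from complexes of hyperplanes rather than from the
end. The invariants in Corollaries~\ref{cor:pi} and \ref{cor:ring} apply to
Artin groups with arbitrary labels.

\end{document}
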